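\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\em Proof. }}{\hfill $\Box$ \vspace{1em}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\SG}{{\mathbb S}}
\newcommand{\taum}{\tau_{{\rm mix}}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{An elementary analysis of card-cyclic-to-random shuffling
with relabeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In one round of card-cyclic-to-random shuffling with relabeling, each of
$n$ cards is removed once and reinserted uniformly at random, the cards
being taken in the order in which they lay when the round began. Jonasson
showed that the mixing time is of order $n\log n$, by means of a
computer-assisted eigenvalue estimate. We give a short, self-contained proof
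that needs neither eigenvalues nor a computer. The lower bound rests on one
observation: in the large-deck limit, if the local average of the original
labels increases along the deck with slope at least $\delta$, then one round
later it increases with slope at least $\delta/15$. The upper bound comes
from a two-round coupling.
\end{abstract}

\noindent{\em Short title:\/ Shuffling with relabeling}

\section{Introduction}

Several classical ways of shuffling $n$ cards take order $n\log n$ steps to
mix. Random transpositions, analyzed by Diaconis and Shahshahani \cite{DSh},
are one example, and the top-to-random shuffle \cite{AD} is another. In both
cases a coupon collector argument explains the lower bound, so one may hope
to save the logarithm by going through the cards systematically.

For the cyclic-to-random transposition shuffle, Mossel, Peres and Sinclair
\cite{MPS} showed that the logarithm remains. Pinsky \cite{Pinsky} considered
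the following procedure, which we call a {\em round}. The cards are labeled
$1,\ldots,n$ from the top, and at step $i=1,\ldots,n$, card $i$ is removed
and put into a uniformly chosen one of the $n$ gaps of the remaining deck,
the two ends included. He found the limit law for the position of a given
card, proved that one round leaves the deck far from uniform, and asked how
many rounds are needed. If the cards keep their labels from round to round,
the answer is of order $\log n$, by a theorem of Morris, Ning and Peres
\cite{MNP}. If they are instead labeled afresh from the top before every
round, we get the {\em card-cyclic-to-random shuffle with relabeling} (CCRR).
Our purpose is to give a simple proof of the following theorem of Jonasson
\cite{J}, stated here with the constants that our argument yields.

\begin{theorem}\label{main}
The CCRR shuffle has mixing time of order $n\log n$. Specifically, for all
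sufficiently large $n$,
\[ \tfrac18\, n\log n\le\taum\le 200\,n\log n. \]
\end{theorem}

Time is counted in single steps. We let $X_t(j)$ be the original label of the
card in position $j$ after $t$ steps, so that $X_0$ is the identity of the
symmetric group $\SG_n$. With $\pi$ uniform on $\SG_n$, put
\[ d(t):=\|\Pro(X_t\in\cdot)-\pi\|_{TV}
   =\max_{A\subseteq\SG_n}|\Pro(X_t\in A)-\pi(A)| \]
and $\taum:=\min\{t:d(t)\le1/4\}$. We will in fact show that, as
$n\to\infty$, $d(t)\to1$ uniformly for $t\le\frac18n\log n$ and $d(t)\to0$
uniformly for $t\ge200\,n\log n$.

The lower bound in \cite{J} (we refer throughout to the arXiv version)
follows Wilson's method \cite{W}. It locates a nontrivial eigenvalue of an
idealized single-card chain by Matlab computations with $10^5$ states and
perturbation estimates. It then proves regularity of the eigenvector and
bounds the covariances between cards. We keep the idea of comparing the
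shuffle with its idealization, and we make the comparison with the moving
barrier of \cite{MNP}. The new ingredient is Lemma~\ref{slope}, the
observation on slopes mentioned in the abstract, which makes the spectral
analysis unnecessary.

We also supply two arguments that are not spelled out in \cite{J}. First,
the upper bound is there referred to \cite{MNP}, whose coupling moves the same
card in both decks at each step. With relabeling, different decks move their
cards in different orders, so we give a direct proof. Second, in the middle of
a round $X_t$ does not determine which card moves next, so it is not automatic
that $d(t)$ decreases. We therefore prove the lower bound at every step, and
not only at the ends of rounds.

\section{Proof of the main result}

We begin with the upper bound. The method is path coupling \cite{BD} along
arbitrary transpositions, as used by Morris and Qin \cite{MQ} for
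random-to-random insertions. As there, the aim is to make the two transposed
cards interchangeable by moving one soon after the other.

Let $\sigma$ be the deck produced by one round from the identity, and let
$\mu$ be its law. Because of the relabeling, a round takes any deck $x$ to
$x\sigma$. In particular, it preserves $\pi$.

\begin{lemma}\label{swap}
If $\rho$ is the transposition $(i\;j)$, then
$\|\Pro(\rho\sigma\in\cdot)-\mu\|_{TV}\le 2|i-j|/n$.
\end{lemma}

\begin{proof}
The left side is subadditive under products of permutations $\rho$, and
$(i\;j)$ is a product of $2|i-j|-1$ adjacent transpositions. So it suffices to
prove the bound $1/n$ for $\rho=(i\;\,i{+}1)$.

Condition on the first $i-1$ steps. There are $n(n-1)$ decks in which the
cards other than $i,i+1$ have the same relative order as in $X_{i-1}$. Each
of them can be produced by steps $i$ and $i+1$, and so has probability at
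least $n^{-2}$. This set of decks is invariant under $x\mapsto\rho x$, which
just exchanges the names $i$ and $i+1$. Hence the laws of $X_{i+1}$ and
$\rho X_{i+1}$ are at distance at most $1-n(n-1)/n^2=1/n$. The remaining steps
of the round commute with this exchange of names, so they cannot increase the
distance.
\end{proof}

\begin{lemma}\label{near}
If $n\ge24$ and $i<j$, then
$\Pro(|\sigma^{-1}(i)-\sigma^{-1}(j)|\le n/4)\ge1/48$.
\end{lemma}

\begin{proof}
At step $j$, at least $\lfloor n/24\rfloor+1$ of the gaps put card $j$ within
distance $n/24$ of card $i$. Condition on this event, which has probability
at least $1/24$. If the two cards are at distance $D$, a later step increases
the distance by at most $1$, and does so with probability at most $D/n$. The
expected final distance is thus at most $(1+1/n)^n\,n/24<n/8$, and Markov's
inequality completes the proof.
\end{proof}

Now take two decks that differ by a transposition. In the first round use the
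same $\sigma$ for both. This gives decks $y$ and $y\rho$, where $\rho$ is a
transposition, and by Lemma~\ref{near} the two positions that it exchanges are
within $n/4$ of each other with probability at least $1/48$. In the second
round use a fresh $\sigma$ for $y$, and for $y\rho$ use the Metropolis update
\[ \sigma':=\begin{cases}
\rho\sigma&\text{with probability }\min\{1,\mu(\rho\sigma)/\mu(\sigma)\},\\
\sigma&\text{otherwise.}\end{cases} \]
This has law $\mu$, since for each $\alpha\in\SG_n$ equal masses are exchanged
between $\alpha$ and $\rho\alpha$. In the first case the decks coalesce, and in
the second they still differ by a transposition. Given $\rho$, the first case
has probability
\[ \sum_\alpha\min\{\mu(\alpha),\mu(\rho\alpha)\}
   =1-\|\Pro(\rho\sigma\in\cdot)-\mu\|_{TV}. \]
By Lemma~\ref{swap}, the decks therefore coalesce within two rounds with
probability at least $1/96$, and if they fail we can try again. Any two decks
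are joined by fewer than $n$ transpositions, so the triangle inequality gives
\[ d(2kn)\le n\,(95/96)^k\le ne^{-k/96}. \]
The bound holds for all $t\ge2kn$, since $X_t$ is then $X_{2kn}$ times an
independent permutation. Taking $k=\lfloor100\log n\rfloor$ proves the upper
bound.

\medskip

We turn to the lower bound. The {\em profile} of the deck at time $t$ is the
function
\[ w_t(x):=X_t(\lceil nx\rceil)/n,\qquad 0<x\le1. \]
Call a function $f$ {\em $\delta$-steep} if $f(y)-f(x)\ge\delta(y-x)$ whenever
$x<y$. The plan is as follows.
\begin{enumerate}
\item Write down the idealized evolution of a profile during a round.
\item Check that it reduces steepness by at most a factor $15$.
\item Show that integrals of the true profile follow it up to $O(n^{-1/2})$.
\item Deduce that for $\frac18\log n$ rounds, the labels in the lower half of
the deck are detectably larger than those in the upper half.
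\end{enumerate}

Scale both positions and the time within a round to $[0,1]$, and imagine a
barrier placed in the deck at position $s$ when the round begins. Until time
$s$ the cards are removed from above the barrier, and afterwards from below.
They are reinserted above it at a rate equal to its current position. This
suggests that its position $b_s(a)$ at time $a$ should solve
\begin{equation}\label{ode}
 b_s'(a)=b_s(a)-\ind\{a<s\},\qquad b_s(0)=s.
\end{equation}
Accordingly we {\em define} $b_s(a):=e^{(a-s)^+}-(1-s)e^a$, the continuous
solution of (\ref{ode}). We have $b_0=0$, $b_1=1$ and, for $s\ne0,a$,
\begin{equation}\label{ds}
 \partial_s b_s(a)=e^a\bigl(1-e^{-s}\ind\{s<a\}\bigr)\in(0,e].
\end{equation}
So $s\mapsto b_s(a)$ is an increasing bijection of $[0,1]$, and $|b_s'|\le1$
by (\ref{ode}).

Let $f$ be a bounded measurable function on $(0,1]$ and let
$\theta\in[0,1]$. We want the idealized profile $T_\theta f$ at time $\theta$
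to satisfy
\begin{equation}\label{mass}
 \int_0^{b_s(\theta)}T_\theta f
 =\int_0^\theta b_s(a)f(a)\,da+\int_\theta^{s\vee\theta}f(a)\,da,
 \qquad 0\le s\le1.
\end{equation}
The first term on the right accounts for the cards that have been reinserted
above the barrier, and the second for those above it that have not yet moved.
The right side is Lipschitz in $s$ and vanishes at $s=0$. By (\ref{ds}), its
derivative is almost everywhere equal to
\[ \bigl(1-e^{-s}\ind\{s<\theta\}\bigr)
   \Bigl(\int_0^\theta e^af(a)\,da+g(s)\Bigr), \]
where
\[ g(s):=\begin{cases}
 \displaystyle\frac1{e^s-1}\int_0^se^af(a)\,da,&0<s\le\theta,\\[2ex]
 f(s),&\theta<s\le1.\end{cases} \]
The first factor in the derivative is $e^{-\theta}\partial_sb_s(\theta)$.
Hence (\ref{mass}) holds if we define the linear operator $T_\theta$ by
\begin{equation}\label{T}
 (T_\theta f)(b_s(\theta))
 :=e^{-\theta}\Bigl(\int_0^\theta e^af(a)\,da+g(s)\Bigr),\qquad 0<s\le1.
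\end{equation}
Observe that $T_\theta1=1$, and that the integral in (\ref{T}) does not depend
on $s$.

\medskip

\noindent{\bf Remark.} The functions $G_a$ of \cite[Theorem 4]{Pinsky} and
\cite{J} satisfy $G_a(b_s(a))=b_s(1)$. Thus $T_1$ is the action on densities
of the idealized single-card motion of those papers. We do not use this fact.

\begin{lemma}\label{slope}
If $f$ is $\delta$-steep, $\delta>0$, then $T_\theta f$ is
$(\delta/15)$-steep for every $\theta\in[0,1]$.
\end{lemma}

\begin{proof}
For $0<s\le\theta$, the substitution $e^a=1+u(e^s-1)$ gives
\[ g(s)=\int_0^1f\bigl(\log(1+u(e^s-1))\bigr)\,du. \]
The argument of $f$ is at most $s$, and its derivative in $s$ is
$ue^s/(1+u(e^s-1))\ge u$. So on $(0,\theta]$ the function $g$ is
$(\delta/2)$-steep and at most $f$. Beyond $\theta$ it equals $f$, so it is
$(\delta/2)$-steep on all of $(0,1]$. For $s<s'$, (\ref{T}) and (\ref{ds}) now
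give
\[ (T_\theta f)(b_{s'}(\theta))-(T_\theta f)(b_s(\theta))
 \ge\frac{\delta}{2e}(s'-s)
 \ge\frac{\delta}{2e^2}\bigl(b_{s'}(\theta)-b_s(\theta)\bigr), \]
and $2e^2<15$.
\end{proof}

We measure the size of a bounded random function $f$ by
\[ N(f):=\sup_{0\le x\le1}\E|F(x)|,\qquad\text{where } F(x):=\int_0^xf. \]
After an integration by parts, the right side of (\ref{mass}) reads
\[ F(s\vee\theta)-(1-b_s(\theta))F(\theta)-\int_0^\theta b_s'(a)F(a)\,da. \]
Each of the three terms has expected absolute value at most $N(f)$, so
\begin{equation}\label{three}
 N(T_\theta f)\le3N(f).
\end{equation}
The next lemma justifies the idealization.

\begin{lemma}\label{approx}
For all integers $k\ge0$ and $0\le r\le n$,
\[ N(w_{kn+r}-T_{r/n}w_{kn})\le22\,n^{-1/2}. \]
\end{lemma}

\begin{proof}
Condition on $X_{kn}$, fix $s\in[0,1]$ and write $\theta=r/n$. At the start of
the round, put a barrier just below the top $m:=\lfloor ns\rfloor$ cards. A
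card inserted into the gap that holds the barrier goes below it. Let $nB_i$ be
the number of cards above the barrier after $i$ steps of the round, and put
$\ep_i:=\E|B_i-b_s(i/n)|$. Let $\xi_i$ be the indicator that the $i$th card
moved is reinserted above the barrier. Its conditional mean $p_i$, given the
earlier steps, is $B_{i-1}-\ind\{i\le m\}/n$.

Let $v$ be any fixed function taking a constant value $v_i\in[0,1]$ on each
interval $I_i:=((i-1)/n,i/n]$. If the card that starts the round in position
$i$ is given weight $v_i/n$, then the weight above the barrier after $r$ steps
is exactly
\[ W(v)=\frac1n\sum_{i\le r}\xi_iv_i+\frac1n\sum_{r<i\le m}v_i. \]
Compare this with the right side of (\ref{mass}) for $f=v$. The second terms
differ by at most $1/n$. In the first term, replacing $\xi_i$ by $p_i$ costs at
most $n^{-1/2}$ in $L^2$, as the variables $\xi_i-p_i$ are orthogonal and
bounded by $1$. Moreover $\E|p_i-b_s(a)|\le\ep_{i-1}+2/n$ for $a\in I_i$,
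because $|b_s'|\le1$. Altogether,
\begin{equation}\label{err}
 \E\Bigl|W(v)-\int_0^{b_s(\theta)}T_\theta v\Bigr|
 \le 4n^{-1/2}+\frac1n\sum_{i=0}^{r-1}\ep_i=:R_r.
\end{equation}

We use this twice. For $v=1$ we have $W(v)=B_r$, and (\ref{err}) says that
$\ep_r\le R_r$. This holds for every $r$, so $R_{r+1}\le(1+1/n)R_r$, whence
\[ \ep_r\le R_r\le4e\,n^{-1/2}<11\,n^{-1/2}. \]
For $v=w_{kn}$ we have $W(v)=\int_0^{B_r}w_{kn+r}$, and moving the upper limit
to $b_s(\theta)$ changes this by at most $|B_r-b_s(\theta)|$. So
\[ \E\Bigl|\int_0^{b_s(\theta)}(w_{kn+r}-T_\theta w_{kn})\Bigr|
   \le\ep_r+R_r\le22\,n^{-1/2}. \]
Finally, average over $X_{kn}$ and recall that $b_s(\theta)$ ranges over
$[0,1]$ as $s$ does.
\end{proof}

Define the idealized profiles by $f_0(x):=x$ and $f_{kn+r}:=T_{r/n}f_{kn}$
for $k\ge0$ and $1\le r\le n$. Then $N(w_0-f_0)\le1/n$, and by
Lemma~\ref{approx} and (\ref{three}),
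\[ N(w_{kn+r}-f_{kn+r})\le22\,n^{-1/2}+3N(w_{kn}-f_{kn}). \]
Now fix $t$ and put $k=\lceil t/n\rceil$. By induction,
\begin{equation}\label{close}
 N(w_t-f_t)\le(12\cdot3^k-11)\,n^{-1/2},
\end{equation}
while $f_t$ is $15^{-k}$-steep by Lemma~\ref{slope}.

Our test statistic is $S(w_t)$, where
\[ S(f):=\int_{1/2}^1f-\int_0^{1/2}f=F(1)-2F(1/2). \]
Steepness gives $S(f_t)\ge15^{-k}/4$, and (\ref{close}) gives
$\E|S(w_t)-S(f_t)|\le36\cdot3^kn^{-1/2}$. By Markov's inequality,
\[ \Pro\bigl(S(w_t)\le15^{-k}/8\bigr)\le288\cdot45^kn^{-1/2}. \]
On the other hand, let $w$ be the profile of a uniform deck. Its values
$Y_1,\ldots,Y_n\in[0,1]$ are exchangeable, and $S(w)=\sum_jc_jY_j$ with
$\sum_jc_j=0$ and $|c_j|\le1/n$. Hence
$\E[S(w)^2]=(\E[Y_1^2]-\E[Y_1Y_2])\sum_jc_j^2\le1/n$, and
\[ \Pro\bigl(S(w)>15^{-k}/8\bigr)\le8\cdot15^kn^{-1/2}. \]
Together these two estimates show that for every $t$,
\[ d(t)\ge1-300\cdot45^{\lceil t/n\rceil}\,n^{-1/2}. \]
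Since $45<e^4$, the right side tends to $1$ uniformly for
$t\le\frac18n\log n$. The proof of Theorem~\ref{main} is complete.

\end{document}
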